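# A midpoint proof that an ω-context-free language can be analytic-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finkel proved that some ω-context-free languages are $\mathbf\Sigma^1_1$-complete, and hence not Borel. We give a short direct proof. The example is $L^\omega$, where $L$ is the set of binary words of even length whose two halves both begin with 1. The reduction gives each node of a tree a position in an infinite word and records each edge at the midpoint of its two ends. The one-counter, ω-power and undecidability versions of Finkel's theorem follow from the same example.

## 1. Introduction

An ω-language is *context-free* if a Büchi pushdown automaton accepts it. Equivalently, it is a finite union of sets $UV^\omega$, where $U$ and $V$ are context-free languages of finite words. The translations between these descriptions are effective [2].

### Previous results

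Finkel [4, Theorem 4.5] proved that a context-free ω-language can be $\mathbf\Sigma^1_1$-complete. He showed that one counter suffices and that the example can be an ω-power, answering questions of Niwiński and Simonnet. He also proved that it is undecidable whether a context-free ω-language is Borel.

The simplest earlier proof I know is the substitution form of his argument. It is the one presented in the surveys [6, 7], and [3] still refers to its example. It uses the ω-power of
$$(0D)^*1D,\qquad D=\{u\#v : u,v\in\{0,1\}^*,\ |v|=2|u|\text{ or }|v|=2|u|+1\}.$$
The proof quotes the completeness of the set of labelled binary trees having a branch with infinitely many 1s. It writes a labelled tree level by level, with separators, reversing direction at each level. One then checks that factors from $D$ lead from a node to exactly its two children.

Two longer arguments give further results. Finkel [5] simulates Büchi Turing machines and realizes all their Wadge degrees with one counter. Skrzypczak [13] (see also [8]) obtains a complete set using one counter without zero tests. Those extensions are not reproved here.

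### What is new

**Theorem.** *Let*
$$L=\{\,1u1v : u,v\in\{0,1\}^*,\ |u|=|v|\,\}.$$
*Then $L^\omega$ is a context-free ω-language that is $\mathbf\Sigma^1_1$-complete, and hence not Borel.*

The existence statement is Finkel's. To my knowledge, this example and its proof are new. The proof is simpler in three respects.

- It starts from an arbitrary analytic set and quotes no completeness theorem.
- It codes infinitely branching trees directly, by one formula. There are no levels, separators, reversals or substitutions, and no acceptance condition on branches.
- Checking the coding comes down to comparing the decimal digits on the two sides of one equation.

Coding trees by sums or differences of sparse integers is a known device in descriptive set theory; see, for example, [11, 12]. The observation here is that a midpoint test is enough to decode such a tree, and that this test is context-free.

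### Conventions

Let $\mathbb N=\{0,1,\dots\}$, and let $Y$ be any finite alphabet. A set $E\subseteq Y^\omega$ is *analytic*, or $\mathbf\Sigma^1_1$, if it is the projection of a closed subset of $Y^\omega\times\mathbb N^\omega$. This is one of the standard equivalent definitions [10, 14.3]. Continuous preimages of analytic sets are analytic.

An analytic set is *complete* if every analytic $E\subseteq Y^\omega$, for every $Y$, is its preimage under a continuous map. A complete set is not Borel, because non-Borel analytic sets exist (Suslin; see [10, 14.2]).

A *node* is a finite sequence of natural numbers. Its *children* are its extensions by one entry. A *tree* is a prefix-closed set of nodes containing the empty sequence $\varepsilon$. A *branch* of a tree is an infinite sequence $\varepsilon=t_0,t_1,\dots$ of its nodes, each a child of the preceding one.

## 2. Proof of the theorem

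**The language.** The linear grammar
$$S\to 1M,\qquad M\to 1\mid aMb\quad(a,b\in\{0,1\})$$
generates $L$, so $L^\omega$ is context-free.

Identify an infinite binary word with the set $X\subseteq\mathbb N$ of positions of its 1s. Listing the starting positions of the factors, we see that $X\in L^\omega$ if and only if there is a sequence of integers $(p_i)$ with
$$0=p_0<p_1<\cdots,\qquad p_i\in X\ \text{ and }\ \frac{p_i+p_{i+1}}2\in X\ \text{ for all } i.\tag{1}$$
Condition (1) defines a closed set of pairs $(X,(p_i))$, so $L^\omega$ is analytic.

**The coding.** List all nodes without repetition as $s_0=\varepsilon,s_1,s_2,\dots$, with parents before their children. For instance, order them by length plus sum of entries. Give $s_n$ the label
$$[s_n]=10^n-1.$$
*A sum of four labels determines the four nodes, with their multiplicities.* Indeed, after we add 4 to the sum, the decimal digit in place $10^n$ counts the occurrences of $s_n$.

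For a tree $T$, put
$$X_T=\{\,[s]+[t] : s,t\in T,\ \text{and } t=s \text{ or } t \text{ is a child of } s\,\}.$$
Thus a node $t$ is recorded at position $2[t]$, and an edge is recorded halfway between its ends.

**Claim.** *$T$ has a branch if and only if $X_T\in L^\omega$.*

*Proof.* If $(t_i)$ is a branch, then $p_i=2[t_i]$ satisfies (1) for $X_T$.

Conversely, let $(p_i)$ satisfy (1) for $X_T$. We construct a branch with $p_i=2[t_i]$, starting from $t_0=\varepsilon$. Given $t_i$, use the definition of $X_T$ to write
$$p_{i+1}=[a]+[b],\qquad \frac{p_i+p_{i+1}}2=[c]+[d],$$
where $a,b,c,d\in T$ and $d$ is either $c$ or a child of $c$. Then
$$[t_i]+[t_i]+[a]+[b]=[c]+[c]+[d]+[d].$$
The two sides therefore contain the same nodes with the same multiplicities. All multiplicities on the right are even, so $a=b$ and $\{t_i,a\}=\{c,d\}$.

Since $p_i<p_{i+1}$, we have $[t_i]<[a]$. Also $[c]\le[d]$. Hence $c=t_i$ and $d=a\ne c$. So $a$ is a child of $t_i$ in $T$ with $p_{i+1}=2[a]$, and we take $t_{i+1}=a$. ∎

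**The reduction.** Let $E\subseteq Y^\omega$ be the projection of a closed set $C\subseteq Y^\omega\times\mathbb N^\omega$. Write $y|n$ for the prefix of $y$ of length $n$. For $y\in Y^\omega$, form the usual tree of approximate witnesses:
$$T_y=\{\varepsilon\}\cup\{\,z|n : n\in\mathbb N,\ (y',z)\in C,\ y'|n=y|n\,\}.$$
All prefixes of a sequence $z\in\mathbb N^\omega$ lie in $T_y$ exactly when $(y,z)$ lies in the closure of $C$, which is $C$. By the Claim,
$$y\in E\iff T_y\text{ has a branch}\iff X_{T_y}\in L^\omega.$$

Whether $p\in X_{T_y}$ depends only on which of the finitely many nodes with label at most $p$ lie in $T_y$. Whether a node $s$ lies in $T_y$ depends only on the first $|s|$ letters of $y$. So the map $y\mapsto X_{T_y}$ is continuous, and $L^\omega$ is complete. This proves the theorem. ∎

## 3. Consequences

The example is already the ω-power of a context-free language, so it also gives the result of [4, Section 5]. We now recover the one-counter and undecidability results.

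**Corollary 1.** *A one-counter Büchi automaton with two states, two input letters and no ε-transitions accepts a $\mathbf\Sigma^1_1$-complete language.*

*Proof.* Take states $q$ and $r$, where $q$ is initial and is the only accepting state. The counter starts at 0. The transitions are as follows.

| State | Letter | Counter test | Counter change | Next state |
|---|---|---|---|---|
| $q$ | 1 | $=0$ | $0$ | $r$ |
| $r$ | 0 or 1 | none | $+1$ | $r$ |
| $r$ | 1 | none | $0$ | $q$ |
| $q$ | 0 or 1 | $>0$ | $-1$ | $q$ |

The words that lead from the configuration $(q,0)$ to a first return to $(q,0)$ are exactly the words of $L$. From $(q,k)$, the automaton must reach $(q,0)$ after $k$ letters. So a run is accepting exactly when it visits $(q,0)$ infinitely often, and the accepted language is $L^\omega$. ∎

Neither the number of letters nor the number of states can be lowered. Over one letter there is only one infinite word. With one state and no ε-transitions, the accepted language is closed, by König's lemma.

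The undecidability proof in [4] relies on an earlier family of context-free ω-languages of undecidable Borel complexity. A standard argument in the style of Greibach [9] avoids that family. It needs only the classical fact that one cannot decide whether a context-free grammar generates all of $\{0,1\}^*$ [1].

**Corollary 2.** *Let $A$ be a finite alphabet with at least two letters. Let $\mathcal P$ be a property that holds for $A^\omega$ and fails for every $\mathbf\Sigma^1_1$-complete subset of $A^\omega$. It is undecidable whether a given context-free ω-language over $A$ has $\mathcal P$.*

*Proof.* Assume $0,1\in A$. Let $h$ be the morphism $0\mapsto00$, $1\mapsto01$, and let $R=\{00,01\}^*1$. No word of $R$ is a proper prefix of another. Given a context-free language $K\subseteq\{0,1\}^*$, put
$$B_K=h(K)\,1\,A^\omega\ \cup\ R\,L^\omega\ \cup\ (A^\omega\setminus RA^\omega).$$
The last term is a fixed ω-regular language. So $B_K$ is context-free, and an automaton for it can be computed from a grammar for $K$. It is also analytic, being the union of an open set, countably many copies of $L^\omega$, and a closed set.

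If $K=\{0,1\}^*$, then $h(K)1=R$, and so $B_K=A^\omega$.

Otherwise, choose $w\in\{0,1\}^*\setminus K$. Since $h$ is injective and $R$ is prefix-free, every $x\in\{0,1\}^\omega$ satisfies
$$h(w)\,1\,x\in B_K\iff x\in L^\omega.$$
So $B_K$ is complete.

Thus $B_K$ has $\mathcal P$ if and only if $K=\{0,1\}^*$, which is undecidable. ∎

Corollary 2 applies to being Borel, and to lying in any fixed class $\mathbf\Sigma^0_\alpha$ or $\mathbf\Pi^0_\alpha$ with $1\le\alpha<\omega_1$. This gives Theorems 4.7 and 4.10 of [4]. Since arithmetical sets are Borel, it also gives the undecidability of being arithmetical [4, Section 6].
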